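# Three-body relaxation with collective effects in models of classical spins with long-range interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the relaxation of nonmagnetized quasistationary states of $N$ globally coupled anisotropic Heisenberg spins. Two-body collisions leave these states unchanged, and the three-body collision term has been known only formally and with collective effects neglected. We obtain it in closed form with all collective effects included, and prove that it gives the drift of the $N$-spin system at order $1/N^2$ for times up to a small power of $N$. The proof assumes neither weak coupling nor closeness to equilibrium. It rests on an infinite family of explicit, almost conserved quantities, which also show that the state stays frozen up to times $\sqrt{N/\log N}$. Under the usual hypothesis of kinetic theory, the lifetime in the quadratic model scales as $N^2$ on both sides of the critical energy. Environmental noise competes with this relaxation at a damping of order $1/N^2$, far below the previous estimate $1/N$.

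***Keywords:*** Kinetic theory, Metastable states, Stochastic particle dynamics

## 1. Introduction and model of study

Systems with long-range interactions become trapped in quasistationary states (QSSs), which are stable stationary solutions of the Vlasov equation [1]. The lifetime of a QSS is set by the first nonvanishing finite-size correction to that equation. Usually this is the Lenard–Balescu term of order $1/N$, which describes collisions of two particles dressed by the collective response of the others. In many one-dimensional systems that term vanishes, and one needs its analogue at order $1/N^2$. We derive this analogue for the model of Das and Gupta [2],

$$H=-\frac1{2N}\sum_{i,j=1}^N\mathbf S_i\cdot\mathbf S_j+D\sum_{i=1}^N S_{iz}^{2n},\tag{1}$$

where the $\mathbf S_i$ are unit vectors, $D>0$, and $n\ge1$ is an integer.

Angular brackets denote the average over the spins of one configuration. We write

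$$z=S_z,\quad \sigma=S_x+iS_y,\quad w=1-z^2,\quad \Omega=2nDz^{2n-1},\quad M=\langle\sigma\rangle .$$

In a frame rotating about the $z$-axis, chosen to remove the uniform precession due to $\langle z\rangle$, the equations of motion are

$$\dot\sigma_i=i\Omega(z_i)\sigma_i+iz_iM,\qquad \dot z_i=\tfrac i2(\bar M\sigma_i-M\bar\sigma_i).\tag{2}$$

This flow preserves phase-space volume. As in [2], a bath at temperature $T$ is modeled by the stochastic Landau–Lifshitz–Gilbert equation with damping $\gamma$. It adds to the generator of (2) the term

$$\gamma\sum_i\left(T\nabla_i^2-\nabla_iH\cdot\nabla_i\right),\tag{3}$$

where $\nabla_i$ is the gradient on the $i$-th sphere.

Section 2 reviews earlier work and Section 3 states our results. Section 4 discusses the initial states. Sections 5 and 6 treat the deterministic and the stochastic dynamics, and Section 7 concludes. Three appendices contain the technical steps.

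## 2. Previous studies

Gupta and Mukamel [3] introduced the quadratic model ($n=1$). Its nonmagnetized waterbag states are stable above an energy per spin $\epsilon^\star$, which lies below the equilibrium critical energy $\epsilon_c$. Barré and Gupta [4] showed that the Lenard–Balescu term vanishes for axisymmetric states. Simulations of waterbag states gave lifetimes close to $N^2$ [5, 6].

Das and Gupta [2] simulated the smooth Fermi–Dirac (FD) state, in which $z$ has a density proportional to $1/(1+e^{\beta_{\rm FD}(z^2-\mu)})$. For $n=1$ they reported lifetimes $N^{3/2}$ for $\epsilon^\star<\epsilon<\epsilon_c$ and $N^2$ for $\epsilon>\epsilon_c$. For $n=2$ they reported $N$ and $N^{3/2}$. They placed the crossover to noise-driven relaxation at $\gamma\sim1/N$.

Kinetic equations at order $1/N^2$ were derived for homogeneous systems in [7, 8], and for a class containing (1) by Fouvry [9]. These derivations truncate the BBGKY hierarchy formally and neglect collective effects. They therefore require the state to be far from instability, which excludes the window $\epsilon^\star<\epsilon<\epsilon_c$. Including collective effects is posed as an open problem in [9, 10], even for an interaction with a single harmonic.

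The rigorous derivations known to us concern order $1/N$. Duerinckx and Saint-Raymond [11] obtained the linearized Lenard–Balescu term near a high-temperature equilibrium at times $N^r$ with $r<1/18$. Duerinckx [12] treated nonequilibrium states at times much shorter than $\log N$. For particle models, Caglioti and Rousset [13] proved that stable states persist up to times of order $N^{1/8}$.

## 3. Our queries and summary of results obtained

We ask what the full collision term is, whether it can be obtained from (2) with controlled errors, and how weak a noise suffices to compete with it.

Initially the spins are independent, the azimuth is uniform, and $z$ has density $\rho=e^{-\chi}$. The ensemble average is $\mathbb E$, and a prime always means $d/dz$. We call $\rho$ *admissible* if it is even and $\chi'=X(\Omega)$, with $X$ real analytic on the frequency band $I=[-2nD,2nD]$. For $n=1$, every even, positive, analytic density is admissible, including the FD state. The dielectric function is

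$$\mathcal E(\omega)=1+\frac12\int_{-1}^1\frac{w\rho'}{\Omega-\omega}\,dz .\tag{4}$$

We call $\rho$ *stable* if $|\mathcal E|$ is bounded away from zero on $\mathbb C\setminus I$.

We monitor $\langle\psi(z)\rangle$, where $\psi'=\Psi(\Omega)$ and $\Psi$ is a real polynomial. Such $\psi$ are dense in $C^1[-1,1]$, and for $n=1$ they give all the moments. In Results II–IV, $\rho$ is admissible and stable, and $N$ is large. Constants never depend on $N$ or $t$.

**Result I.** There is an explicit polynomial in the spin components, $Q_\psi=\langle\psi\rangle+W_\psi$, such that $W_\psi$ is quadratic in the nonzero azimuthal harmonics of the configuration, while $\dot Q_\psi$ contains only cubic and quartic terms in them.

**Result II.** For every $p>0$ there are $c,C>0$ such that, with probability at least $1-N^{-p}$,

$$|M|^2+|W_\psi|+\big|\langle\psi\rangle_t-\langle\psi\rangle_0\big|\le C\,\frac{\log N}{N}\quad\text{for all }0\le t\le c\sqrt{N/\log N}.\tag{5}$$

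**Result III (main result).** Let $q=\min\{1/2,\,1/(2n-1)\}$. For $1\le t\le N^{1/50}$,

$$N^2\frac{d}{dt}\mathbb E\,Q_\psi=\mathcal C_\rho(\psi)+O\big(t^{-q}+t^{14}N^{-1/3}\big),\tag{6}$$

where

$$\mathcal C_\rho(\psi)=\frac{\pi}{16}\int dz_0\,dz_1\,dz_2\,\frac{\rho_0\rho_1\rho_2\,w_0^2w_1w_2\,\Omega_0'^2}{|\mathcal E_1|^2|\mathcal E_2|^2}\,\delta(\Omega_1+\Omega_2-2\Omega_0)\,\frac{\Delta\psi'\,\Delta\chi'}{(\Omega_1-\Omega_0)^4}.\tag{7}$$

A subscript $j$ means evaluation at $z_j$, with $\mathcal E_j=\mathcal E(\Omega_j+i0)$, and $\Delta f=f_1+f_2-2f_0$. The last quotient is bounded on the resonance, so the integral converges absolutely. It vanishes for every $\psi$ only if $\rho\propto e^{-\beta Dz^{2n}}$ for some real $\beta$.

**Result IV.** With noise of strength $\gamma=g/N^2$, for fixed $g\ge0$, Results II and III hold with $\mathcal C_\rho$ replaced by $\mathcal C_\rho+g\mathcal F_\rho$, where

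$$\mathcal F_\rho(\psi)=\int\rho\,w\,\psi'\,(T\chi'-\Omega)\,dz.\tag{8}$$

These four results are proved below. By (5), the difference between $Q_\psi$ and $\langle\psi\rangle$ is macroscopically invisible. To continue to times of order $N^2$, we adopt Bogoliubov's hypothesis, as in the derivation of the Lenard–Balescu equation: the rate found for a given profile applies to the current profile for as long as it stays regular and stable. This gives the closed kinetic equation

$$\frac{d}{d\tau}\int\psi\rho\,dz=\mathcal C_\rho(\psi)+g\,\mathcal F_\rho(\psi),\qquad \tau=t/N^2.\tag{9}$$

We do not prove that hypothesis, and our statements about times of order $N^2$ depend on it.

## 4. Properties of the nonmagnetized states

Since $X$ is odd,

$$\mathcal E(\omega)=1-\frac12\int\rho w\,\frac{\Omega X(\Omega)}{\Omega^2-\omega^2}\,dz.\tag{10}$$

Suppose $X(x)>0$ for $x>0$. Then $\operatorname{Im}\mathcal E\neq0$ when $\omega^2$ is not real, and also on both banks of $I$ except at its center and ends. For real $|\omega|\ge2nD$ we have $\mathcal E\ge1$, and for imaginary $\omega$ we have $\mathcal E\ge\mathcal E(0)$. As $\mathcal E$ is continuous up to the cut (Appendix A), stability is equivalent to $\mathcal E(0)>0$. For the FD state with $n=1$, this is the condition $\epsilon>\epsilon^\star$ of [2].

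For the Boltzmann profile, $X=\beta\Omega$ and $\mathcal E(0)=1-\frac\beta2\int\rho w\,dz$. This vanishes at the critical temperature of [2] and is negative for $\epsilon<\epsilon_c$.

For $n\ge2$ the FD state is not admissible. In fact it is linearly unstable at every finite $\beta_{\rm FD}$. Indeed,

$$\mathcal E(iy)=1+\frac12\int\frac{w\rho'\Omega}{\Omega^2+y^2}\,dz$$

tends to $1$ as $y\to\infty$. It tends to $-\infty$ as $y\to0$, because $\rho'/\Omega$ behaves as $-z^{2-2n}$ near $z=0$. It therefore has a zero. The expansion in $1/\beta_{\rm FD}$ used in [2] misses this very weak instability, since $\rho''(0)$ is exponentially small. Admissible smoothed waterbags do exist for every $n$, for example $X(x)=(x/x_0)^{2j+1}$ with $j$ large.

## 5. Analysis of the deterministic dynamics (2)

For functions $a(z)$ and $b(z)$, define

$$A[a]=\langle a\sigma\rangle,\qquad B[b]=\langle b\sigma^2\rangle,\qquad \ell_N(a)=\tfrac12\langle(wa)'\rangle .$$

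Let $\bar A$ and $\bar B$ be defined in the same way with $\bar\sigma$ in place of $\sigma$. Equation (2) gives exactly

$$\dot A[a]=iA[\Omega a]-i\ell_N(a)M+\tfrac i2\bar MB[a'],\tag{11}$$

$$\dot B[b]=2iB[\Omega b]-\tfrac i2MA[wb'+2w'b]+\tfrac i2\bar M\langle b'\sigma^3\rangle,\tag{12}$$

$$\tfrac d{dt}\langle\psi\rangle=\tfrac i2\big(\bar MA[\psi']-M\bar A[\psi']\big).\tag{13}$$

### 5.1 Behavior in the limit $N\to\infty$

We identify a function $a(x)$ of frequency with $a(\Omega(z))$. Let $d\lambda(x)$ be the image of $\rho w\,dz$ under $x=\Omega(z)$, and set

$$(a,v)=\int\rho w\,av\,dz,\qquad d\nu=\frac{d\lambda}{|\mathcal E(x+i0)|^2},\qquad r_\omega=\frac1{\omega-\Omega}.$$

The pairing is bilinear, and $\dagger$ denotes the transpose with respect to it.

Fix an open ellipse containing $I$ in which $X$ is analytic, and let $\mathcal A$ be the functions analytic there. Let $\Gamma$ be a smaller ellipse around $I$, symmetric about the real axis. We write $\oint$ for $\oint_\Gamma d\omega/2\pi i$. Since $a=\oint a(\omega)r_\omega$, a linear identity on $\mathcal A$ need only be checked on the $r_\omega$. Divided differences are written $a[x,y]=(a(x)-a(y))/(x-y)$ and $a[x,x,y]=\partial_xa[x,y]$.

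The initial mean of $\ell_N(a)$ is $\ell(a)=\frac12(X,a)$, and $\mathcal E(\omega)=1+\ell(r_\omega)$. The linearization of (11) is solved by $A_t[a]=A_0[U_ta]$, where

$$U_t=e^{itL},\qquad La=\Omega a-\tfrac12(X,a),\qquad L^\dagger v=\Omega v-\tfrac12X\,(v,1).$$

The operator $L$ is diagonalized by a transform of van Kampen type (see [14]),

$$\mathcal Ta(x)=a(x)+\tfrac12\int d\lambda(y)\,X(y)\,a[x,y].\tag{14}$$

Using $r_\omega[x,y]=r_\omega(x)r_\omega(y)$ and $Lr_\omega=\omega r_\omega-\mathcal E(\omega)$, we find

$$\mathcal Tr_\omega=\mathcal E(\omega)r_\omega,\qquad \mathcal T1=1,\qquad \mathcal TL=x\,\mathcal T .\tag{15}$$

By stability, $\mathcal T$ is invertible on $\mathcal A$.

The covariances of the linearized dynamics are

$$N\mathbb E\,A[a]\bar A[v]=(R_ta,v),\qquad N\mathbb E\,B[v]\bar B[b]=(v,wb),\qquad R_t=U_{-t}^\dagger U_t.\tag{16}$$

Define the real operator

$$R=1-P,\qquad Pa(x)=-\tfrac12\int d\nu(y)\,X[x,y]\,\mathcal Ta(y).\tag{17}$$

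Appendix A shows that, for $a\in\mathcal A$,

$$(Ra,1)=\int d\nu\,\mathcal Ta,\qquad RL=L^\dagger R,\qquad \|R_ta-Ra\|_{L^2(\lambda)}=O(t^{-q}).\tag{18}$$

This is a precise form of Rostoker's superposition of dressed particles [15].

### 5.2 Behavior for finite $N$

**Almost conserved quantities.** We remove the quadratic term (13) by a normal-form correction. The correction uses the dielectric function of the configuration itself, $\mathcal E_N(\omega)=1+\ell_N(r_\omega)$:

$$Q_\psi=\langle\psi\rangle-\frac12\oint\Psi(\omega)\,\frac{A[r_\omega]\,\bar A[r_\omega]}{\mathcal E_N(\omega)}.\tag{19}$$

For polynomial $\Psi$ we replace $\Gamma$ by a circle so large that $|\mathcal E_N-1|\le1/2$ on and outside it, for all configurations. The integral is then a residue at infinity, and hence a polynomial in the spins.

The choice $\Psi=\omega$ gives the conserved quantity $D\langle z^{2n}\rangle-|M|^2/2$. For $n=1$ and $\langle z\rangle=0$, the moment monitored in [2] becomes

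$$Q_{z^4}=\langle z^4\rangle-\frac1D\Big(|\langle z\sigma\rangle|^2+2\operatorname{Re}\bar M\langle z^2\sigma\rangle-\frac{1-3\langle z^2\rangle}{4D}|M|^2\Big).$$

Equations (11) and (13) give

$$\dot A[r_\omega]=i\omega A[r_\omega]-i\mathcal E_NM+\tfrac i2\bar MB[r_\omega'],\qquad
\dot{\mathcal E}_N=\tfrac i4\big(\bar MA[(wr_\omega)'']-M\bar A[(wr_\omega)'']\big).$$

The equation for $\bar A[r_\omega]$ follows by conjugation at real $\omega$. On differentiating (19), the terms $\pm i\omega$ cancel each other. In the terms containing $\mathcal E_NM$ and $\mathcal E_N\bar M$ the denominator drops out, and since $\oint\Psi r_\omega=\psi'$, these terms cancel (13). What remains is

$$\dot Q_\psi=-\frac12\operatorname{Im}\oint\Psi\,\frac{M\,A[r_\omega]}{\mathcal E_N}\left(\bar B[r_\omega']-\frac{\bar A[r_\omega]\,\bar A[(wr_\omega)'']}{2\mathcal E_N}\right).\tag{20}$$

This exact identity proves Result I. Result II is deduced from it in Appendix B.

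**The three-point function.** Because (20) starts at cubic order, we do not need the pair correlation at order $1/N^2$. Besides Gaussian four-point functions, we need only the leading order of

$$\Theta_t(a_1,a_2,b)=N^2\,\mathbb E\,A[a_1]A[a_2]\bar B[b].$$

Independence gives $\Theta_0=(a_1a_2,wb)$.

Differentiating with (11) and (12) produces linear terms and four-point functions. We replace the latter by their Wick pairings (16); Appendix C bounds the error. The term containing $\ell_N-\ell$ has harmonics $(0,1,1,-2)$, and the term containing $\bar\sigma^3$ has harmonics $(1,1,1,-3)$, so neither admits a pairing. For the other terms we integrate by parts, using $(v,wb'+2w'b)=(Xv-v',wb)$. This yields

$$\dot\Theta_t=i\Theta_t\mathcal L+\frac i2\sum_{1\leftrightarrow2}(R_ta_2,1)\,\big((a_1-R_ta_1)'+XR_ta_1,\;wb\big).\tag{21}$$

The sum runs over the two orderings of $a_1,a_2$, and

$$\Theta\mathcal L=\Theta(La_1,a_2,b)+\Theta(a_1,La_2,b)-2\Theta(a_1,a_2,\Omega b).$$

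Since $\dot R_t=i(R_tL-L^\dagger R_t)$, the expression $(R_ta_1\,R_ta_2,wb)$ has the correct initial value and accounts exactly for the source term containing $X$. Duhamel's formula handles the remaining source:

$$\Theta_t=(R_ta_1\,R_ta_2,wb)+\frac i2\sum_{1\leftrightarrow2}\int_0^tdu\,(R_{t-u}U_ua_2,1)\,\Big(\big[(1-R_{t-u})U_ua_1\big]',\;wb\,e^{-2iu\Omega}\Big).\tag{22}$$

**The collision term.** In (20) we need $(a_1,a_2,b)=(r_\omega,1,r_\omega')$. Appendix C shows that, within the error of (6), we may replace $\mathcal E_N$ by $\mathcal E$, every $R_s$ by $R$, and the upper limit $t$ by infinity.

The first term of (22) and the Wick pairings of the quartic term of (20) then satisfy $F(\bar\omega)=\overline{F(\omega)}$, because $R$ is real. Their contour integrals are real, so they drop out of (20).

For the integral term, (15), (17) and (18) give

$$(RU_ua_2,1)=\int d\nu(x_2)\,e^{iux_2}\mathcal Ta_2,\qquad (PU_ua_1)'=-\frac{\Omega'}2\int d\nu(x_1)\,X[\Omega,\Omega,x_1]\,e^{iux_1}\mathcal Ta_1 .$$

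The factor $\mathcal E(\omega)$ in $\mathcal Tr_\omega$ cancels the denominator of (20), and $\oint\Psi\,r_\omega(x)\,r_\omega'=\Omega'\,\Psi[\Omega,\Omega,x]$. Write $\hat\Psi=\Psi[\Omega,\Omega,x_1]+\Psi[\Omega,\Omega,x_2]$, and define $\hat X$ likewise. Adding the two orderings and symmetrizing in $x_1,x_2$, we obtain for the left side of (6), up to the stated error,

$$\frac1{16}\int_0^\infty du\int dz\,\rho w^2\Omega'^2\int d\nu(x_1)\,d\nu(x_2)\;\hat\Psi\hat X\cos\big[u(x_1+x_2-2\Omega)\big].\tag{23}$$

By (C1) below, the $z$-integral is integrable in $u$, uniformly in $x_1,x_2$. Fourier inversion therefore turns the $u$-integral into $\pi\delta(x_1+x_2-2\Omega)$. On this resonance the first derivatives in $\hat\Psi$ cancel, leaving

$$\hat\Psi=\frac{\Psi(x_1)+\Psi(x_2)-2\Psi(\Omega)}{(x_1-\Omega)^2},$$

and similarly for $\hat X$. This proves (6) and (7).

Finally, $\mathcal C_\rho(\chi)\ge0$. Equality holds only if $X(x_1)+X(x_2)=2X\big(\frac{x_1+x_2}2\big)$ throughout $I$, which for odd $X$ means $X=\beta x$. In every other case, a polynomial $\Psi$ close to $X$ in $C^2(I)$ has $\mathcal C_\rho(\psi)>0$. This completes Result III.

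### 5.3 Relaxation on the timescale $N^2$

Setting $\mathcal E\equiv1$ in (7) reproduces Eq. (4) of [9] for this model, including its prefactor. Collective effects dress only two of the three colliding spins. The third takes part through its second harmonic, which produces no mean field.

For $g=0$, Eq. (9) conserves the normalization, the mean of $z$ and the energy, since $\Delta\psi'$ vanishes on the resonance for $\psi'=0$, $1$ and $\Omega$. Taking $\psi=\chi$ gives the $H$-theorem

$$-\frac d{d\tau}\int\rho\log\rho\,dz=\mathcal C_\rho(\chi)\ge0 .$$

For $n=1$ the collision term reads

$$\mathcal C_\rho(\psi)=\frac{\pi}{128D^3}\int_{|z\pm u|\le1}\frac{dz\,du}{u^4}\,\rho(z)w(z)^2\,h(z+u)\,h(z-u)\,\Delta\psi'\,\Delta\chi',\tag{24}$$

with $h(z)=\rho w/|\mathcal E(2Dz+i0)|^2$ and $\Delta f=f(z+u)+f(z-u)-2f(z)$. It has two consequences for the FD state.

*The exponent is the same on both sides of $\epsilon_c$.* For every $\epsilon>\epsilon^\star$ the collision term is finite and nonzero. According to (9), a finite change of the profile, and in particular a loss of stability, therefore takes a time of order $N^2$. Below $\epsilon_c$, the only even profile with zero entropy production is unstable (Section 4). As the entropy is bounded above, a solution must then leave any compact family of stable profiles at a finite $\tau$. The exponent $3/2$ of [2] should thus be read as a finite-size effective exponent.

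*Neglecting collective effects is wrong by an unbounded factor.* Fix the profile and let $D$ decrease to its threshold value $D^\star=-\frac14\int w\rho'\,dz/z$. Then $\eta=\mathcal E(0)=1-D^\star/D$ tends to zero. For $|z_1|\le\eta$ we have $|\mathcal E_1|\le C\eta$, while $\chi'(z_2)-2\chi'(z_2/2)$ is not identically zero. The integrand of $\mathcal C_\rho(\chi)$ is nonnegative, so this region alone gives

$$\mathcal C_\rho(\chi)\ge c/\eta .$$

The entropy production diverges at the stability threshold, whereas it stays bounded in the theory without collective effects.

## 6. Analysis of the stochastic dynamics (3)

Let $\gamma=g/N^2$. We check that the proofs of Results II and III survive, and identify the one new term.

The Laplacians in (3) can be realized by independent random rotations of the spins, which preserve volume. For each realization of the noise, the flow then changes volumes by a factor $e^{O(N\gamma t)}$. By Itô's formula, $NQ_\psi$ acquires a drift $O(N\gamma t)$ and a martingale with quadratic variation $O(N\gamma t)$. The same holds for $NQ_\chi$ up to the exit time used in Appendix B, and the extra terms in the variable $\xi$ of that appendix are smaller still.

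For $t\le\sqrt N$ we have $N\gamma t\le g/\sqrt N$. All these extra terms therefore stay below $1$, except with a probability smaller than any power of $1/N$. Appendix B applies with different constants.

In Appendix C, the noise changes the rescaled harmonics by $O(1/N)$ times powers of $t$. It changes $\dot\Theta_t$ by $O(t^6N^{-1}\log^2N)$. Both corrections are smaller than the errors already allowed.

It remains to apply (3) to $Q_\psi$. By (B4), its action on $W_\psi$ and the contribution of the mean field have expectation $O(\gamma N^{-1/2}\log N)$. Within the same error, the rest is

$$\gamma\,\mathbb E\big\langle T(w\psi')'-w\Omega\psi'\big\rangle=\gamma\,\mathcal F_\rho(\psi).$$

This proves Result IV.

A crossover between intrinsic and noise-driven relaxation was described for rotors in [16]. Here the two rates are comparable at $\gamma\sim N^{-2}$. According to (9), the lifetime of the QSS is $N^2$ times a function of $\gamma N^2$. It becomes of order $1/\gamma$ as soon as $\gamma\gg N^{-2}$, so the condition $\gamma\gg1/N$ of [2] is stronger than necessary by a factor $N$.

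## 7. Conclusions

We have obtained the $1/N^2$ collision term of model (1) with all collective effects, and proved that it gives the drift of the $N$-spin dynamics on intermediate timescales, with or without weak noise. The main tool is the family (19), which eliminates two-body processes exactly.

The validity of (9) up to times of order $N^2$ remains unproved, as does, to our knowledge, that of the Lenard–Balescu equation up to times of order $N$. Our results do not cover magnetized QSSs or the weakly unstable FD states with $n\ge2$. Interactions with several harmonics, for which the medium can also couple three waves, would require further terms.

## Appendix A: Derivation of Eq. (18) of the main text

Write $[t]=1+|t|$ and $\|a\|=\max_\Gamma|a|$. This norm controls all derivatives of $a$ on $I$.

**Regularity.** The density $\lambda(x)=\rho w/\Omega'$ lies in $L^p$ for some $p>1$. The product $\lambda X$ vanishes at the ends of $I$. Since $X(0)=0$, it equals $z$ times a smooth function of $z\propto x^{1/(2n-1)}$. Hence $\lambda X\in W^{1,p}(\mathbb R)$ for some $p>1$.

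The Hilbert transform is bounded on this space. So $\mathcal E$ is continuous up to each bank of the cut, and its boundary values $\mathcal E_\pm$ have bounded variation on $I$. Van der Corput's lemma [17] bounds $\int e^{it\Omega}f\,dz$ by $C|t|^{-1/(2n-1)}$ for $f$ of bounded variation. Thus

$$\Big|\int d\nu\,F e^{itx}\Big|\le C\|F\|\,[t]^{-q},\qquad\text{and so}\qquad \|PU_ta\|\le C\|a\|\,[t]^{-q}.\tag{A1}$$

**A pairing identity.** For $v,a\in\mathcal A$ we claim

$$(v,a)=\int d\nu\;\mathcal Sv\;\mathcal Ta,\qquad \mathcal Sv(x)=v(x)+\frac12\int d\lambda(y)\,\frac{v(x)X(y)-X(x)v(y)}{x-y}.\tag{A2}$$

Let $G(\omega)=(v,r_\omega)$. By stability, $G/\mathcal E$ belongs to the Hardy space $H^p$ of each half-plane, so it is the Cauchy integral of its jump across the real axis. The Plemelj formulas give

$$\frac{G_-}{\mathcal E_-}-\frac{G_+}{\mathcal E_+}=\frac{2\pi i\lambda}{|\mathcal E_+|^2}\Big(v\mathcal E_+-\tfrac12XG_+\Big)=\frac{2\pi i\lambda}{|\mathcal E_+|^2}\,\mathcal Sv .$$

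Hence $G=\mathcal E\int d\nu\,\mathcal Sv\,r_\omega$. This is (A2) for $a=r_\omega$, which suffices.

We have $\mathcal S1=1-\frac12\int d\lambda(y)X[x,y]$. Together with (17) and (A2), this gives the first identity in (18). Writing $y=x-(x-y)$ in the integral defining $PLa$ gives

$$RLa=xRa-\tfrac12X\int d\nu\,\mathcal Ta+\tfrac12\Big[\int d\nu\,X\,\mathcal Ta-(X,a)\Big].$$

The bracket vanishes by (A2), since $\mathcal SX=X$. This proves the second identity.

**Positivity.** Let $K$ be the compact symmetric operator on $L^2(\lambda)$ with the real analytic kernel

$$k(x,y)=-\frac12\oint\frac{X(\omega)}{\mathcal E(\omega)}\,r_\omega(x)\,r_\omega(y).$$

By (15), $\mathcal Tk(\cdot,y)=-\frac12X[\cdot,y]$. It follows from (14) that $\mathcal T(1+K)=\mathcal S$, and then from (A2) that

$$(\bar v,(1+K)v)=\int d\nu\,|\mathcal Sv|^2.\tag{A3}$$

Eigenfunctions of $K$ with nonzero eigenvalue lie in $\mathcal A$, so $K\ge-1$. An eigenfunction with eigenvalue $-1$ would have $\mathcal Sv=0$, and hence $v=0$ by (A2). Therefore $K\ge-\kappa$ for some $0<\kappa<1$.

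**Convergence.** The identity $RL=L^\dagger R$ gives $R_ta-Ra=U^\dagger_{-t}PU_ta$. Equations (15) and (A2) imply $\mathcal SL^\dagger=x\,\mathcal S$, so $U^\dagger_{-t}$ preserves the form (A3). That form is equivalent to the squared norm of $L^2(\lambda)$. The last statement of (18) now follows from (A1).

## Appendix B: Derivation of Eq. (5) of the main text

We use $e^{-NQ_\chi}$ as an almost invariant density. Almost conserved quantities are used in a similar spirit for oscillator chains and wave equations in [18, 19]. Define

$$\xi=\sqrt N\,\max_{\omega\in\Gamma}\,\max\big\{|A[r_\omega]|,\ |B[r'_\omega]|,\ |A[(wr_\omega)'']|,\ |\mathcal E_N-\mathcal E|\big\}.$$

By the maximum principle, $\xi$ also controls these quantities outside $\Gamma$. Where $\xi\le\log N$, formula (19) on the contour $\Gamma$ defines $Q_\chi$, and (20) holds for it. In that region, for both $\psi$ and $\chi$,

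$$N|M|^2+N|W|\le C\xi^2,\qquad N|\dot Q|\le C\xi^3/\sqrt N.\tag{B1}$$

**Bounds in the initial ensemble.** The four quantities in $\xi$ are averages of bounded, independent, centered variables. Cauchy's formula bounds their maxima by their root mean squares on two neighboring contours. The inequalities of Jensen and Hoeffding then give

$$\mathbb E\,e^{c_0\xi^2}\le C\tag{B2}$$

for some $c_0>0$. We claim also that, for some $c_1>0$,

$$\mathbb E\big[e^{-NW_\chi+c_1\xi^2};\ \xi\le\log N\big]\le C.\tag{B3}$$

Choose $\kappa<\kappa_1<1$ and conjugate exponents $s,s^*$ with $s\kappa_1<1$, and set $c_1=c_0/2s^*$. Replacing $\mathcal E_N$ by $\mathcal E$ changes $NW_\chi$ by $o(1)$ and turns it into $N^{-1}\sum_{i,j}k(\Omega_i,\Omega_j)\sigma_i\bar\sigma_j$.

Approximate $k$ on $\Gamma\times\Gamma$ by a real symmetric polynomial. If the approximation is close enough, the remainder contributes at most $c_1\xi^2$, and the polynomial kernel defines an operator bounded below by $-\kappa_1$. Then

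$$-NW_\chi\le\kappa_1|\alpha|^2+c_1\xi^2+1,$$

where $\alpha_j=\sqrt NA[e_j]$ for finitely many real polynomials $e_j$, orthonormal for $\lambda$.

Each real unit projection of $\alpha$ has variance $1/2$. Bernstein's inequality and a finite net of directions give $\mathbb P(|\alpha|>y)\le Ce^{-\kappa_2y^2}$, for any fixed $\kappa_2<1$ and all $y\le C\log N$. Since $|\alpha|\le C\xi$, the expectation of $e^{s\kappa_1|\alpha|^2}$ over $\{\xi\le\log N\}$ is bounded. Hölder's inequality and (B2) yield (B3).

**First exit.** Put $y=\Lambda\sqrt{\log N}$ and $t_N=\theta\sqrt N/y$, with $0<\theta<1/2$. Consider trajectories that start with $\xi\le\theta y$ and reach $\xi=y$ before $t_N$. The rate of change of $\xi$ is at most $C\sqrt N$. There is therefore a time $t_j=j/N\le t_N$ such that $\xi\le y$ on $[0,t_j]$ and $\xi(t_j)\ge y/2$. On such a trajectory, (B1) gives

$$e^{-N\langle\chi\rangle_0}\le e^{C\theta y^2}\,e^{-N\langle\chi\rangle_{t_j}-NW_\chi(t_j)}.$$

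The left side is the initial probability density. We change variables to the configuration at time $t_j$ and use Liouville's theorem. For given $j$, these trajectories then have probability at most

$$e^{C\theta y^2}\,\mathbb E\big[e^{-NW_\chi};\ y/2\le\xi\le y\big]\le Ce^{(C\theta-c_1/4)y^2},$$

where the expectation is in the initial ensemble.

Fix $\theta$ so that $C\theta\le c_1/8$. There are at most $N^{3/2}$ values of $j$, and $\mathbb P(\xi(0)>\theta y)\le Ce^{-c_0\theta^2y^2}$. For $\Lambda$ large enough, $\xi\le y$ therefore holds up to $t_N$ with probability at least $1-N^{-p}$. Integrating (B1) proves (5), and the same bound for $\chi$.

**Moments.** The bound for $\chi$ and Liouville's theorem have a further consequence. A set of configurations with initial probability $\pi_0$ has probability at most $N^{-p}+N^{C(p)}\pi_0$ at any time $t\le t_N$. Let $F$ be a bounded function on the sphere with zero initial mean. Hoeffding's inequality gives $\pi_0\le4e^{-c\log^2N}$ for the set $\{\sqrt N|\langle F\rangle|>\|F\|_\infty\log N\}$. Hence, for every finite $p$,

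$$\big\|\sqrt N\langle F\rangle_t\big\|_{L^p}\le C_p\|F\|_\infty\log N,\qquad t\le N^{1/3}.\tag{B4}$$

## Appendix C: Derivation of the error term in Eq. (6) of the main text

**Wick pairings.** For $a\in\mathcal A$, Eq. (15) gives $U_ta=\oint e^{it\omega}\,\mathcal Ta(\omega)\,r_\omega/\mathcal E$. Moving the contour to a distance of order $1/[t]$ from $I$ shows that $\|U_ta\|_{C^j}\le C\|a\|[t]^j$ for $j=1,2$. For a general $C^1$ function of $z$, the formula

$$U_ta=e^{it\Omega}a-i\int_0^t\ell(e^{is\Omega}a)\,U_{t-s}1\,ds$$

gives $\|U_ta\|_{C^1}\le C[t]^2\|a\|_{C^1}$.

Apply Duhamel's formula to (11) and use (B4). In every $L^p$,

$$\sqrt NA_t[a]=\sqrt NA_0[U_ta]+O\big([t]^3N^{-1/2}\log^2N\big)\,\|a\|_{C^1}.$$

The centered harmonics of order $m=0,2,3$ obey the same estimate with $e^{imt\Omega}$ in place of $U_t$. Indeed, their nonlinear terms are products of $M$ or $\bar M$ with a nonzero harmonic.

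The leading terms are normalized sums of independent variables. Their four-point functions equal the Wick pairings (16), up to $1/N$ times a product of supremum norms. We replace the four factors one at a time. Each rescaled four-point function then differs from its pairings by at most $C[t]^9N^{-1/2}\log^5N$ times the product of the $C^1$ norms of its test functions.

In the Duhamel formula for the exact $\Theta_t$, the arguments are $U_ua_1$, $U_ua_2$ and $be^{-2iu\Omega}$, and one of them is differentiated. The product of norms is thus $O([t]^4)$. After integration over $u$, Eq. (22) holds for the exact $\Theta_t$ with error $O(t^{14}N^{-1/3})$. The same bound covers the quartic term of (20).

Expanding $1/\mathcal E_N$ about $1/\mathcal E$ in (20) produces a four-point function with harmonics $(0,1,1,-2)$, which has no pairing. It also produces terms with five small factors, which contribute $O(N^{-1/2}\log^5N)$ by (B4). Both lie within the stated error.

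**Long times.** For $F\in\mathcal A$ and $j=0,1$,

$$\Big|\int\rho w^2\Omega'^2\,\Omega^jF(\Omega)\,e^{it\Omega}dz\Big|\le C\|F\|\,[t]^{-(2+j-q)}.\tag{C1}$$

For $n=1$, three integrations by parts give $O(t^{-3})$, since $w^2$ has double zeros at the ends. For $n\ge2$, the amplitude vanishes at $z=0$ to order $4n-4+j(2n-1)$. We bound the region $|z|\lesssim|t|^{-q}$ directly, using a smooth cutoff, and integrate by parts three times outside it. Both parts obey (C1).

Now take $b=r_\omega'=\Omega'r_\omega^2$ in (22), and put $s=t-u$. For $a=a_1$ or $a_2$, Eq. (18) gives

$$R_sU_ua=RU_ua+f_s,\qquad f_s=U^\dagger_{-s}v,\qquad v=PU_ta,\qquad\|v\|\le C[t]^{-q}.$$

By (A1) and (A2),

$$(f_s,1)=\int d\nu\,e^{-isx}\,\mathcal Sv=O\big([t]^{-q}[s]^{-q}\big).$$

The first factor in the integrand of (22) is therefore $O([u]^{-q})$. Replacing $R_s$ by $R$ changes it by $O([t]^{-q})$.

With $R$ in place of $R_s$, the second factor is $O([u]^{-2})$, by (A1) and (C1). To bound its correction, use

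$$f_s=e^{-is\Omega}v+\frac i2X\int_0^se^{-i(s-y)\Omega}\,(f_y,1)\,dy .$$

Differentiate in $z$ and apply (C1), taking $j=1$ for the term proportional to $(s-y)X$. This gives

$$\big|(f_s',\,wb\,e^{-2iu\Omega})\big|\le C[t]^{-1}+C[t]^{-q}\int_0^s[y]^{-q}[t-y]^{q-2}dy\le C\big([t]^{-1}+[t]^{-2q}[u]^{q-1}\big),$$

where the last step splits the integral at $y=t/2$.

The total error made by replacing $R_s$ with $R$ in the integral of (22) is thus at most

$$C\int_0^t\Big([t]^{-q}[u]^{-2}+[t]^{-1}[u]^{-q}+[t]^{-2q}[u]^{-1}\Big)du=O(t^{-q}).$$

Extending the integral to infinity costs $O(t^{-1-q})$. In the first term of (22) and in the quartic pairings, replacing $R_t$ by $R$ costs $O(t^{-q})$, by (18). All bounds are uniform in $\omega$ on the contour, which completes the proof of (6).

## References

1. A. Campa, T. Dauxois and S. Ruffo, Phys. Rep. **480**, 57 (2009).
2. D. Das and S. Gupta, *Relaxation to equilibrium in models of classical spins with long-range interactions*, arXiv:1904.00432 (2019).
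3. S. Gupta and D. Mukamel, J. Stat. Mech. P03015 (2011).
4. J. Barré and S. Gupta, J. Stat. Mech. P02017 (2014).
5. C. R. Lourenço and T. M. Rocha Filho, Phys. Rev. E **92**, 012117 (2015).
6. J.-B. Fouvry, B. Bar-Or and P.-H. Chavanis, arXiv:1811.05901 (2018).
7. T. M. Rocha Filho, A. E. Santana, M. A. Amato and A. Figueiredo, Phys. Rev. E **90**, 032133 (2014).
8. J.-B. Fouvry, B. Bar-Or and P.-H. Chavanis, Phys. Rev. E **100**, 052142 (2019); J.-B. Fouvry, P.-H. Chavanis and C. Pichon, arXiv:2007.14685 (2020).
9. J.-B. Fouvry, *Kinetic theory of one-dimensional inhomogeneous long-range interacting $N$-body systems at order $1/N^2$ without collective effects*, arXiv:2207.05349 (2022).
10. J.-B. Fouvry and M. Roule, *Kinetic blockings in long-range interacting inhomogeneous systems*, arXiv:2306.04613 (2023).
11. M. Duerinckx and L. Saint-Raymond, *Lenard–Balescu correction to mean-field theory*, arXiv:1911.10151 (2019).
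12. M. Duerinckx, Commun. Math. Phys. **382**, 613 (2021).
13. E. Caglioti and F. Rousset, J. Stat. Phys. **129**, 241 (2007).
14. P. J. Morrison, Transp. Theory Stat. Phys. **29**, 397 (2000).
15. N. Rostoker, Phys. Fluids **7**, 479 (1964).
16. S. Gupta and D. Mukamel, Phys. Rev. Lett. **105**, 040602 (2010).
17. E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chapter VIII.
18. A. Carati and A. M. Maiocchi, Commun. Math. Phys. **314**, 129 (2012).
19. N. Tzvetkov, Forum Math. Sigma **3**, e28 (2015).
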